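\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{main}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand\dive{\preccurlyeq}
\newcommand\multe{\mathrel{\widetilde{\succcurlyeq}}}
\newcommand\inv{^{-1}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathcal{E}}
\newcommand\LO{\mathrm{LO}}

\begin{document}

\title{Monoids of $O$-type, cofinal elements, and ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy proved that a triangular presentation defines the positive cone of a left-invariant ordering as soon as its generators are dominated on both sides, and he conjectured that a dominating element always exists in such a cone. We replace domination with a cofinality condition and show that the resulting criterion is strictly more general. The tool is an explicit extension of triangular presentations that makes two given elements conjugate, and for which the new condition is necessary and sufficient. Iterating it yields an isolated ordering whose cone has a finite triangular presentation but no dominating element and no eventually periodic ceiling. So the conjecture is false. We prove that it is true for two generators.
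\end{abstract}

\maketitle

The left-invariant linear orderings of a group~$G$ form a compact space~$\LO(G)$~\cite{Sik}, in which every ordering whose positive cone is a finitely generated semigroup is an isolated point. Such orderings are known on braid groups~\cite{DuD}, on torus knot groups~\cite{Nav, Ito1}, on certain products amalgamated over a cyclic subgroup~\cite{Ito2}, and on $F_n \times \ZZ$ for even~$n$~\cite{Su}. Ito~\cite{Ito3} also constructed isolated orderings on much more general amalgamated products, leaving the finite generation of their cones open.

In~\cite{Deh}, Dehornoy studies positive cones as monoids, called \emph{of $O$-type}, and asks which \emph{triangular} presentations define such monoids (definitions are recalled in Section~\ref{S:Tri}). Write $g \dive g'$ if $g$ is a left-divisor of~$g'$, and $g' \multe g$ if it is a right-divisor. An element~$\delta$ \emph{right-dominates} a set~$S$ if $s\delta^n \dive \delta^{n+1}$ holds for all $s$ in~$S$ and $n \ge 0$. The main result of~\cite{Deh} (Theorem~1 and its general form, Theorem~6.5) says that a triangular presentation defines a monoid of $O$-type whenever the generators are right-dominated by some element and, symmetrically, left-dominated by some element. It is conjectured there (Question~10.7) that, conversely, every monoid of $O$-type with a triangular presentation contains a dominating element and that, for a finite presentation, a certain infinite word called the ceiling is periodic.

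Our purpose is to go beyond domination. We start from the following criterion, of which Dehornoy's is the case $m = n+1$.

\begin{main}
\label{T:Crit}
Assume that a group~$G$ has a (finite or infinite) triangular presentation~$(S; R)$ whose monoid contains elements $\delta, \tilde\delta$ satisfying
\begin{equation*}
\forall s{\in}S\ \ \forall n{\ge}0\ \ \exists m{\ge}0\ \ (\, s\delta^n \dive \delta^m \text{ and } \tilde\delta^m \multe \tilde\delta^n s \,). \tag{$*$}
\end{equation*}
Then $S$ generates, as a semigroup, the positive cone of a left-invariant ordering of~$G$. That ordering is isolated when $S$ is finite. Both the ordering and the word problem of~$G$ are decidable when the presentation is finite or recursive.
\end{main}

The proof of Theorem~\ref{T:Crit} is a small variation on Dehornoy's argument. The real task is to show that $(*)$ reaches new ordered groups. We do so with a construction for which $(*)$ is exactly the right condition. The \emph{marked presentations} involved in the statement are the finite triangular presentations satisfying~$(*)$ with $\delta = \tilde\delta$, equipped with a large enough power~$a$ of~$\delta$ (Definition~\ref{D:Marked}).

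\begin{main}
\label{T:Ext}
Assume that $(S_0; R_0, a)$ is a marked presentation, with monoid~$M_0$ and group~$G_0$, and that $h$ lies in~$M_0a$ and $h'$ lies in~$aM_0$. Then the group
\begin{equation*}
G = \langle\, G_0, y, p, t \mid y^2 = a,\ pa = ap,\ th = h't \,\rangle
\end{equation*}
has an explicit triangular presentation, obtained from~$(S_0; R_0)$ by adding six letters and six relations, for which the following are equivalent:

{\rm(i)} The presented monoid is of $O$-type;

{\rm(ii)} Condition~$(*)$ holds with $\delta = \tilde\delta = a$;

{\rm(iii)} The elements $h$ and~$h'$ are cofinal in the ordered group~$G_0$.

\noindent When they hold, the new presentation is again marked by~$a$.
\end{main}

The construction can thus be iterated. The orderings of~\cite{Ito2} are invariant under right-multiplication by a cofinal element, and therefore dominated. Here, by contrast, the stable letter~$t$ matches the powers of~$h$ with those of~$h'$, however different their speeds may be. Making the difference oscillate leads to our principal result.

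\begin{main}
\label{T:NoDom}
There exists a finite triangular presentation satisfying~$(*)$, hence defining a monoid~$M$ of $O$-type, such that, for every generating set~$S'$ of~$M$, no element of~$M$ right-dominates~$S'$ and no right-$S'$-ceiling is eventually periodic.
\end{main}

So Theorem~\ref{T:Crit} provides an isolated ordering that \cite[Theorem~6.5]{Deh} cannot provide, whatever presentation is used, and both conjectures of \cite[Question~10.7]{Deh} are false. On the other hand, both are true for two generators (Proposition~\ref{P:Two}). We also show that subword reversing, the algorithm of~\cite{Deh}, can be slower than any prescribed primitive recursive function in a monoid of $O$-type (Proposition~\ref{P:Slow}), which answers \cite[Question~10.11]{Deh} in the negative. We have not been able to decide whether $(*)$ is necessary for \emph{all} finite triangular presentations.

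Section~\ref{S:Tri} collects the background, and Section~\ref{S:Cof} introduces cofinal elements and proves Theorem~\ref{T:Crit}. Theorem~\ref{T:Ext} is established in Section~\ref{S:Ext}. In Section~\ref{S:Sim}, we iterate it to simulate maps of the integers, and we deduce Theorem~\ref{T:NoDom} in Section~\ref{S:NoDom}. Section~\ref{S:Two} treats two generators, Section~\ref{S:Lim} contains the algorithmic consequences, and Section~\ref{S:Ques} lists what remains open.


\section{Triangular presentations}
\label{S:Tri}

A monoid is \emph{of $O$-type} if it is cancellative, its only invertible element is~$1$, and both left- and right-divisibility are linear orderings. Equivalently, it is the set $\{g \in G \mid g \ge 1\}$ for a left-invariant linear ordering of some group~$G$ \cite[Section~1]{Deh}.

Consider a presentation~$(S; R)$ in which every relation reads $s = w$, with $s$ a letter and $w$ a positive word of length at least two. Its \emph{left graph} has vertex set~$S$ and, for each relation $s = w$, one edge from the first letter of~$w$ to~$s$. Its \emph{right graph} is defined in the same way with last letters.

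\begin{defi}[\cite{Deh}]
Such a presentation is \emph{triangular} if each of the two graphs is a disjoint union of oriented chains.
\end{defi}

In what follows, $M$ and~$G$ denote the monoid and the group defined by a triangular presentation~$(S; R)$. We use the same symbol for a word and for the element it represents. We rely on two known results.

\begin{prop}
\label{P:Known}
Assume that $(S; R)$ is triangular.

{\rm(i) (Adyan \cite{Ady}, Remmers \cite{Rem})} Since the left and right graphs have no cycle, $M$ embeds in~$G$.

{\rm(ii) (Dehornoy \cite[Proposition~2.6 and Corollary~2.7]{Deh})} If any two elements of~$M$ have a common right-multiple and a common left-multiple, then $M$ is of $O$-type and $M \setminus \{1\}$ is the positive cone of a left-invariant ordering of~$G$, which is isolated if $S$ is finite.
\end{prop}

We regard $M$ as a submonoid of~$G$, and write $g \le g'$ for $g\inv g' \in M$. No nonempty positive word represents~$1$, so $\le$ is a left-invariant \emph{partial} ordering of~$G$. It extends~$\dive$, and it is linear exactly when $M$ is of $O$-type. The intervals~$[g, g']$ always refer to~$\le$.

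Applying a relation to a word does not move its first letter to another component of the left graph. So, if $S$ is finite and $M$ is of $O$-type, the left graph is a single chain, and so is the right graph. Both chains start from the only letter that is not a left-hand side, called the \emph{bottom letter}. The left chain ends with the \emph{top letter}. Note that the bottom letter right-divides every nontrivial element of~$M$.

An \emph{expansion} of a positive word is a word obtained from it by replacing, finitely many times, a letter~$s$ with~$w$, where $s = w$ is a relation.

\begin{lemm}
\label{L:Exp}
Assume that $(S; R)$ is triangular and $s$ lies in~$S$. Then every element of~$[1, s]$ is represented by a prefix of an expansion of~$s$.
\end{lemm}

\begin{proof}
Two distinct one-step expansions of a word involve distinct positions, so they commute. Hence expanding is confluent, and two words representing the same element of~$M$ have a common expansion. Apply this to~$s$ and a word~$vv'$ equal to~$s$ in~$M$, noting that an expansion of~$vv'$ begins with an expansion of~$v$.
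\end{proof}


\section{Cofinal elements}
\label{S:Cof}

\begin{proof}[Proof of Theorem~\ref{T:Crit}]
As in \cite[Lemma~5.7]{Deh}, every element of~$M$ left-divides a power of~$\delta$, by induction on its length: $g \dive \delta^n$ implies $sg \dive s\delta^n \dive \delta^m$ for some~$m$. Symmetrically, every element right-divides a power of~$\tilde\delta$. So Proposition~\ref{P:Known}(ii) applies. For $g$ in~$G$, exactly one of $g > 1$, $g = 1$, $g < 1$ holds. For a recursive presentation each of these conditions is recursively enumerable, hence all three are decidable.
\end{proof}

Condition~$(*)$ is easier to check in the group than in the monoid.

\begin{defi}
For $c$ in~$M$, the \emph{hull} of~$c$ is the convex set $H(c) = \bigcup_{n \ge 0} [c^{-n}, c^n]$. We say that $c$ is \emph{cofinal} if $H(c)$ is all of~$G$.
\end{defi}

\begin{lemm}
\label{L:Cof}
Assume that $(S; R)$ is triangular and $c, c'$ lie in~$M$.

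{\rm(i)} The element~$c$ is cofinal if and only if $(*)$ holds with $\delta = \tilde\delta = c$. In this case, $M$ is of $O$-type.

{\rm(ii)} If $gH(c) = H(c)$ holds for every~$g$ in a set that generates~$G$ as a group, then $c$ is cofinal.

{\rm(iii)} The relations $gc = c'g$ and $1 \le g \le c'$ imply $gH(c) = H(c')$.
\end{lemm}

\begin{proof}
(i) For $g$ in~$M$, the relation $c^m \multe g$ is equivalent to $c^{-m} \le g\inv$. So, if $c$ is cofinal, each element of~$M$ is a left- and a right-divisor of all large powers of~$c$, which gives~$(*)$. Conversely, under~$(*)$, the proof of Theorem~\ref{T:Crit} gives $G = M \cup M\inv \subseteq H(c)$.

(ii) The set~$H(c)$ is nonempty and invariant under all left-translations.

(iii) For every~$j$ in~$\ZZ$, the element $gc^j = c'^jg$ lies in $[c'^j, c'^{j+1}]$.
\end{proof}


\section{Extending a triangular presentation}
\label{S:Ext}

\begin{defi}
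\label{D:Marked}
A \emph{marked presentation} $(S_0; R_0, a)$ is a finite triangular presentation together with a cofinal element~$a$ written as $a = ub$, where $b$ is the bottom letter and $u$ is a positive word beginning with the top letter.
\end{defi}

If $\delta$ is cofinal, every power of~$\delta$ that exceeds the top letter can be written in this way. The simplest marked presentation is $(\{x\}; \emptyset, x^2)$, with $u = b = x$.

\begin{defi}
\label{D:Ext}
Assume that $(S_0; R_0, a)$ is marked, with $a = ub$. Let $h = wa$ and $h' = aw'$, where $w, w'$ are positive, possibly empty, words in~$S_0$. The \emph{extension along~$(h, h')$} is the presentation~$(S; R)$ obtained by adding the letters $y, p, q, t, r, e$ and the relations
\begin{align}
y &= p\,u\,q, & b &= q\,y\,p, \label{E:R1}\\
p &= t\,wV\,r, & q &= r\,Uw'\,t, \label{E:R2}\\
t &= U\,t\,wV\,e, & r &= e\,wV\,r\,U, \label{E:R3}
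\end{align}
where $U$ and~$V$ stand for the words $uqy$ and~$ypu$. We call~$t$ the \emph{stable letter}.
\end{defi}

These relations insert copies of long intervals between elements that were consecutive in~$G_0$. This principle comes from Ito's treatment of amalgamated products~\cite{Ito2, Ito3}. Here \eqref{E:R1} and~\eqref{E:R2} each produce a conjugacy relation, and the role of~\eqref{E:R3} is to connect the graphs. The notation of Definition~\ref{D:Ext} is kept throughout the section.

\begin{lemm}
\label{L:Group}
The presentation~$(S; R)$ is triangular, and its group is the group~$G$ of Theorem~\ref{T:Ext}. In~$G$, we have $pU = Up = Vq = a$ and
\begin{equation}
\label{E:Chain}
1 \le e \le r \le q \le t \le p \le y \le a.
\end{equation}
Moreover, for all $j$ in~$\ZZ$ and $z$ in~$G$,
\begin{equation}
\label{E:Key}
h^j \le z \le h^{j+1}a\inv \quad\text{implies}\quad h'^j \le tz \le h'^ja.
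\end{equation}
\end{lemm}

\begin{proof}
The word~$U$ begins with the top letter of~$S_0$ and ends with~$y$. So the left and the right graph are the chains
$$e, r, q, (b, \dots), t, p, y \qquad\text{and}\qquad e, t, q, y, r, p, (b, \dots),$$
where the brackets contain the corresponding chain of~$(S_0; R_0)$.

In the group, the three relations of the first column merely define $q$, $r$, and~$e$. The first of them gives $pU = y^2 = Vq$. Multiplying the three relations of the second column on the left by $u$, $twV$, and~$UtwV$ respectively turns them into
$$a = Up, \qquad twVq = pUw't, \qquad Up = pU.$$
As $U$ equals $p\inv y^2$, the first and the third together amount to $y^2 = a$ and $pa = ap$. The second then reads $th = h't$.

The left chain and $y^2 = a$ give~\eqref{E:Chain}. Finally, we have $th^j = h'^jt \ge h'^j$ and $th^{j+1}a\inv = h'^jtw$, with $tw \le p \le a$. This gives~\eqref{E:Key}.
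\end{proof}

Let $B$ be the hull of~$a$ in~$G$, and let $G_1$ be the subgroup generated by $G_0$, $y$, and~$p$. It contains $q$, $U$, and~$V$.

\begin{lemm}
\label{L:Suff}
The set~$B$ is invariant under~$G_1$, and $tH(h) = H(h')$ holds. If $h$ and~$h'$ are cofinal in~$G_0$, then $a$ is cofinal in~$G$.
\end{lemm}

\begin{proof}
Since $a$ is cofinal in~$G_0$, the set~$B$ consists of the elements of~$G$ that lie between two elements of~$G_0$. So it is invariant under~$G_0$. Lemma~\ref{L:Cof}(iii) and~\eqref{E:Chain} give $yB = pB = B$ and, as $t \le a \le h'$ holds, $tH(h) = H(h')$. If $h$ and~$h'$ are cofinal in~$G_0$, their hulls in~$G$ both equal~$B$. Then $tB = B$ holds, and we apply Lemma~\ref{L:Cof}(ii).
\end{proof}

For the converse, we perturb the action of~$G$ on itself away from~$1$, and show that the perturbation must be trivial. Perturbing an action far from the base point is a familiar way of proving that an ordering is not isolated, see for instance~\cite{Riv}.

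\begin{lemm}
\label{L:Nec}
If $M$ is of $O$-type, then $h$ and~$h'$ are cofinal in~$G_0$.
\end{lemm}

\begin{proof}
Now $G$ is linearly ordered, and $G_0$ is an ordered subgroup of it. Put $J = H(h)$. For $z$ in~$G$, put $g * z = gz$ for $g$ in $G_0 \cup \{y\}$, and
$$p * z = \begin{cases} pz & \text{for $z \in B$,}\\ z & \text{otherwise,}\end{cases}
\qquad
t * z = \begin{cases} tz & \text{for $z \in J$,}\\ thz & \text{otherwise.}\end{cases}$$
The set~$B$ is convex and invariant under $a$ and~$p$, and $J$ is convex and invariant under~$h$. Hence these maps are increasing bijections that satisfy the relations displayed in Theorem~\ref{T:Ext}, and they define an action~$*$ of~$G$.

Say that $g$ is \emph{exact at~$z$} if $g * z = gz$ holds. If $g$ is exact at~$g'z$, then $gg'$ is exact at~$z$ if and only if $g'$ is. The elements of~$G_1$ are exact on~$B$, and $t$ is exact on~$[1, h]$. Since $wVq = h$ holds, it follows that $twV$ is exact on~$[1, q]$. We claim:
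\begin{equation}
\label{E:Exact}
\text{for every relation $s = s_1 \cdots s_k$ of~$R$, each $s_i$ is exact on $[1, s_{i+1} \cdots s_k]$.}
\end{equation}
This is obvious for $s_i$ in $S_0 \cup \{y\}$. Next, the suffixes of right-hand sides that begin with $t$, $r$, or~$e$ are
$$twVr = p, \quad r, \quad rUw't = q, \quad t, \quad twVe \le p, \quad e, \quad ewVrU = r, \quad rU \le q.$$
All of them lie in~$[1, a]$. As $B$ is $G_1$-invariant, every suffix of a right-hand side lies in~$B$, which settles the cases $s_i = p$ and $s_i = q$. Three letters remain.

- The letter~$t$ is followed by $wVr$, $1$, or~$wVe$. These are at most $wVq = h$, and $t$ is exact on~$[1, h]$.

- The letter~$r$ is followed by $1$, $Uw't$, or~$U$. Assume $1 \le z \le Uw't$. Then $z$ lies in~$B$, so $p = twV \cdot r$ is exact at~$z$. We also have $rz \le q$, so $twV$ is exact at~$rz$. Hence $r$ is exact at~$z$.

- The letter~$e$ is followed by $1$ or~$wVrU$. Assume $1 \le z \le wVrU$. Then we have $z \le h$, so $t = UtwV \cdot e$ is exact at~$z$. We also have $ez \le r \le q$ and $twVez \le p$, so $UtwV$ is exact at~$ez$. Hence $e$ is exact at~$z$.

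\noindent This proves~\eqref{E:Exact}. In particular, every letter is exact at~$1$.

We deduce that every prefix of an expansion of a letter~$s$ is exact at~$1$, using induction on the number of steps of the expansion. If the first step is $s = s_1 \cdots s_k$, the prefix represents $s_1 \cdots s_{i-1}z$, where $z$ is a prefix of an expansion of~$s_i$ with fewer steps. Then $z$ is exact at~$1$ and satisfies $z \le s_i$, and we apply~\eqref{E:Exact} to $s_{i-1}, \dots, s_1$ in turn.

Put $\Phi(g) = g * 1$. By Lemma~\ref{L:Exp}, $\Phi$ fixes every element of~$[1, y]$, hence every element of $\bigcup_{n \in \ZZ} y^n[1, y]$, which is~$B$. Moreover, $s * 1 > 1$ holds for every letter~$s$, so $g * 1 > 1$ holds for every $g > 1$, and $\Phi$ is injective. If some~$g$ were outside~$B$, then so would be~$\Phi(g)$, and we would get $\Phi(pg) = p * \Phi(g) = \Phi(g)$, contradicting injectivity. So $B$ is~$G$ and $\Phi$ is the identity. Then $t * z = \Phi(tz) = tz$ holds for every~$z$, which forces $J = G$, whence $H(h') = tJ = G$. So $h$ and~$h'$ are cofinal in~$G$, hence in~$G_0$.
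\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Ext}]
By Lemma~\ref{L:Group}, the extension along~$(h, h')$ is a triangular presentation of~$G$. Lemmas~\ref{L:Suff} and~\ref{L:Cof}(i) show that (iii) implies~(ii) and that (ii) implies~(i). Lemma~\ref{L:Nec} shows that (i) implies~(iii). Finally, $a = y^2$ exceeds the new top letter~$y$, so it marks the new presentation when it is cofinal.
\end{proof}

\begin{exam}
Extending $(\{x\}; \emptyset, x^2)$ along $(x^2, x^4)$ gives the relations
\begin{gather*}
y = pxq, \qquad x = qyp, \qquad p = typxr, \qquad q = rxqyx^2t,\\
t = xqytypxe, \qquad r = eypxrxqy.
\end{gather*}
They define the cone of an isolated ordering of $\langle x, y, p, t \mid x^2 = y^2,\ px^2 = x^2p,\ tx^2 = x^4t \rangle$.
\end{exam}


\section{Simulating maps of the integers}
\label{S:Sim}

By~\eqref{E:Key}, a stable letter sends most of the interval between $h^j$ and~$h^{j+1}$ close to~$h'^j$. We now turn this into a calculus.

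\begin{defi}
A nondecreasing map~$f$ of~$\NN$ into itself is \emph{progressive} if $f(n) > n$ holds for every~$n$. Its \emph{orbit} is the increasing sequence $o_j = f^j(0)$. If $f, f'$ are progressive, with orbits $(o_j)$ and~$(o'_j)$, their \emph{transfer} is the map~$T_{f, f'}$ defined by
$$T_{f, f'}(n) = o'_j \quad\text{for}\quad o_j \le n < o_{j+1}.$$
Put $\sigma(n) = n + 1$, and let $\pi(n)$ be $n - 1$ for $n \ge 1$ and $n$ for $n \le 0$. We denote by~$\EE$ the smallest family of maps of~$\NN$ into itself that contains $\sigma$ and~$\pi$ and is closed under composition and transfer.
\end{defi}

The same terms are used for nondecreasing maps of~$\ZZ$ that are unbounded below. The orbit is then extended by $o_{j-1} = \min\{n \mid f(n) \ge o_j\}$ for $j \le 0$. It remains increasing, since $f(o_j - 1) \ge o_j$ holds.

A \emph{tower} is a finite sequence of extensions along cofinal elements that starts from $(\{x\}; \emptyset, a)$, with $a = x^2$, and whose first extension is along~$(a^5, a^5)$. By Theorem~\ref{T:Ext}, the last monoid~$M$ of a tower is of $O$-type and $a$ is cofinal in its group. We write $I(i, j)$ for~$[a^i, a^j]$.

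\begin{defi}
In a tower, an element~$g$ of $aM \cap Ma$ \emph{simulates} a map $f : \ZZ \to \ZZ$ if we have, for every~$n$,
$$g\,I(5n-1, 5n+3) \subseteq I(5f(n)+1, 5f(n)+2).$$
The tower \emph{realizes} a map $f : \NN \to \NN$ if some element simulates an extension~$\bar f$ of~$f$ to~$\ZZ$ such that $\bar f(n) - n$ is bounded for $n < 0$.
\end{defi}

A simulated map is nondecreasing and, as $a$ is cofinal, unbounded below. Simulation is a condition on the endpoints of the intervals, so it persists when the tower is prolonged. If $g$ and~$g'$ simulate $f$ and~$f'$, then $gg'$ simulates $f \circ f'$. Let $t_1$ be the first stable letter. By~\eqref{E:Key}, we have
\begin{equation}
\label{E:Round}
t_1\,I(5n, 5n+4) \subseteq I(5n, 5n+1).
\end{equation}
Hence $\iota = at_1a$ simulates the identity, and $a^5\iota$ simulates~$\sigma$. An extension is said to \emph{have type~$T$} if it is along two elements simulating progressive maps whose transfer, restricted to~$\NN$, is~$T$.

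\begin{prop}
\label{P:Real}
Every map in~$\EE$ is realized by some tower. More precisely:

{\rm(i)} There is a tower of two extensions, the second of type~$\mathrm{id}$, in which the maps $\sigma$ and~$\pi$ of~$\ZZ$ are simulated.

{\rm(ii)} Assume that a tower prolonging the latter realizes $f$ and~$f'$. Then it realizes $f \circ f'$. If $f$ and~$f'$ are progressive, two more extensions, of types $\mathrm{id}$ and~$T_{f, f'}$, give a tower that realizes~$T_{f, f'}$.
\end{prop}

The proof requires three lemmas.

\begin{lemm}
\label{L:Orbit}
Assume that $h$ simulates a progressive map~$f$ with orbit~$(o_j)$. Then we have
$$h^j I(-1, 1) \subseteq \begin{cases} I(5o_j+1, 5o_j+2) & \text{for $j > 0$,}\\ I(5o_j-2, 5o_j-1) & \text{for $j < 0$.}\end{cases}$$
In particular, $h^jI(-1, 1) \subseteq I(5o_j-2, 5o_j+2)$ holds for every~$j$, and $h$ is cofinal.
\end{lemm}

\begin{proof}
For $j > 0$, we iterate the definition, starting from $I(-1, 1) \subseteq I(-1, 3)$. For $j < 0$, let $m$ be any integer and let $n$ be minimal with $f(n) \ge m$. We find
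$$ha^{5n-2} \le a^{5f(n-1)+2} \le a^{5m-3} \quad\text{and}\quad a^{5m+1} \le a^{5f(n)+1} \le ha^{5n-1},$$
whence $h\inv I(5m-3, 5m+1) \subseteq I(5n-2, 5n-1)$. We iterate this, starting from $m = 0$. As $a$ is cofinal and the orbit is unbounded in both directions, $h$ is cofinal.
\end{proof}

\begin{lemm}
\label{L:Transfer}
Assume that $h, h'$ simulate progressive maps with transfer~$T$. Then the extension along~$(h, h')$ prolongs the tower, its stable letter~$t$ satisfies
\begin{equation}
\label{E:Transfer}
t\,I(5n+2, 5n+3) \subseteq I(5T(n)-2, 5T(n)+2)
\end{equation}
for every~$n$, and $\iota\,a\,t\,a\,\iota$ simulates~$T$.
\end{lemm}

\begin{proof}
By Lemma~\ref{L:Orbit}, $h$ and~$h'$ are cofinal, and $o_j \le n < o_{j+1}$ implies
$$h^j \le a^{5n+2} \le a^{5n+3} \le a^{5o_{j+1}-2} \le h^{j+1}a\inv.$$
By~\eqref{E:Key}, $t\,I(5n+2, 5n+3)$ is included in $h'^jI(0, 1)$. Lemma~\ref{L:Orbit} for~$h'$ then gives~\eqref{E:Transfer}. Finally, $a\iota$ maps $I(5n-1, 5n+3)$ into $I(5n+2, 5n+3)$, and $\iota a$ maps $I(5m-2, 5m+2)$ into $I(5m+1, 5m+2)$.
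\end{proof}

The last lemma normalizes a map on the negative integers.

\begin{lemm}
\label{L:Neg}
Assume that $\pi$ is simulated in a tower, and let $A \ge 1$. There is an extension of type~$\mathrm{id}$ after which the following holds. If $f$ is simulated, maps $\NN$ into~$\NN$, and satisfies $\vert f(n) - n\vert \le C$ for $n < 0$, where $C$ is an integer with $2C < A$, then the map equal to~$f(n)$ for $n \ge 0$ and to $A\lfloor n/A \rfloor + A$ for $n < 0$ is simulated.
\end{lemm}

\begin{proof}
The map $\pi^{A-1}\sigma^A$ sends~$n$ to $n + 1$ for $n \ge 0$, and to $\min(n + A, 0)$ for $n < 0$. It is progressive, and its orbit is $j$ for $j \ge 0$ and $Aj$ for $j < 0$. Its transfer~$\nu$ with itself is the identity on~$\NN$ and is $A\lfloor n/A \rfloor$ for $n < 0$. By Lemma~\ref{L:Transfer}, $\nu$ is simulated after one extension of type~$\mathrm{id}$.

We claim that $\nu \circ (\pi\sigma)^{A+C} \circ f \circ \nu$ is the required map. It agrees with~$f$ on~$\NN$, because $\pi\sigma$ fixes every $n \ge 0$. For $n < 0$, put $m = \nu(n) \le -A$. Then $f(m)$ is negative, and $(\pi\sigma)^{A+C}$ sends it to $\min(f(m) + A + C, 0)$. This number is nonpositive and lies between $m + A$ and $m + A + 2C$, so $\nu$ sends it to $m + A$.
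\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Real}]
(i) We exploit the difference between the two cases of Lemma~\ref{L:Orbit}. Extend along~$(h, h)$ with $h = a^5\iota$, so that $o_j = j$ holds for every~$j$, and let $t$ be the stable letter. By~\eqref{E:Round}, $t_1\iota$ maps $I(5n-1, 5n+3)$ into $I(5n, 5n+1)$. By Lemma~\ref{L:Orbit}, the latter interval is included in $[h^{n-1}, h^na\inv]$ for $n \ge 1$, and in $[h^n, h^{n+1}a\inv]$ for $n \le 0$. By~\eqref{E:Key}, $t$ maps it into $h^{\pi(n)}I(0, 1)$, hence into $I(5\pi(n)-2, 5\pi(n)+2)$. So $\iota\,a\,t\,t_1\,\iota$ simulates~$\pi$.

(ii) The case of $f \circ f'$ is clear. Assume that $f$ and~$f'$ are progressive. By Lemma~\ref{L:Neg}, applied with one large~$A$ for both maps, their extensions by $A\lfloor n/A \rfloor + A$ for $n < 0$ are simulated after one extension of type~$\mathrm{id}$. These maps of~$\ZZ$ are progressive, and both orbits are $Aj$ for $j < 0$. So their transfer is $T_{f, f'}$ on~$\NN$ and $A\lfloor n/A \rfloor$ for $n < 0$. We conclude with Lemma~\ref{L:Transfer}.
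\end{proof}


\section{A monoid with no dominating element}
\label{S:NoDom}

We shall build a tower in which all stable letters but the last act like maps of linear growth, whereas the last one is alternately much faster and much slower than any linear map. The oscillation comes from an irrational rotation. For $\alpha$ irrational, let $\chi_i = \pm1$ be the sign of $\cos(2\pi i\alpha)$, and put $D(k) = \chi_0 + \dots + \chi_{k-1}$. Sums of this kind may be bounded on one side, see~\cite{YiZ}. The symmetries of the cosine prevent this here.

\begin{lemm}
\label{L:Osc}
For every irrational~$\alpha$, the sequence~$D(k)$ is unbounded above and below.
\end{lemm}

\begin{proof}
By Kesten's theorem~\cite{Kes}, for an arc of length $0 < \ell < 1$ in~$\mathbb{R}/\ZZ$, the number of $i < k$ such that $i\alpha$ lies in the arc differs from~$k\ell$ by a bounded amount only if $\ell$ belongs to $\ZZ + \ZZ\alpha$. Taking the arc $[1/4, 3/4)$ shows that $D$ is unbounded. So it suffices to find, for each~$k$, some~$k'$ satisfying $\vert D(k') + D(k)\vert \le 13$.

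There are irreducible fractions~$P/Q$ with arbitrarily large~$Q$ and $\vert\alpha - P/Q\vert < 1/Q^2$. Modulo~$1$, the points~$i\alpha$ with $0 \le i < Q$ are at distance less than~$1/Q$ from the points~$iP/Q$, which are the $Q$ multiples of~$1/Q$. Hence there is $0 \le n < Q$ with $n\alpha \equiv 1/2 + \theta$ and $\vert\theta\vert < 2/Q$. For $0 \le i \le n$, we have
$$\cos(2\pi(n-i)\alpha) = -\cos(2\pi(i\alpha - \theta)).$$
So $\chi_{n-i} = -\chi_i$ holds unless $i\alpha$ is within~$2/Q$ of $1/4$ or~$3/4$, which happens for at most $12$ values of~$i$. We deduce $\vert D(n+1)\vert \le 12$, whence $\vert D(n)\vert \le 13$. On the other hand, no~$i\alpha$ equals $\pm1/4$ modulo~$1$. So, $k$ being fixed and $Q$ large enough, $\chi_{n+i} = -\chi_i$ holds for $0 \le i < k$. This gives $D(n+k) + D(k) = D(n)$.
\end{proof}

From now on, we take $\alpha = 6\log_3 2$. For integers $c \ge 1$ and $A \ge 2$, the family~$\EE$ contains

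- the map $n \mapsto \max(n, c)$, which is $\sigma^c\pi^c$;

- the map $n \mapsto cn$, which is $T_{\sigma, \sigma^c}$;

- the map~$\rho_{c, A}$ that rounds down to the set $\{0, c, cA, cA^2, \dots\}$, which is $T_{f, f}$ for $f(n) = \max(An, c)$.

\noindent We compose them as follows:
$$\gamma(n) = 9\,\rho_{3, 81}(n), \quad F(n) = 16^6 \max\bigl(1, \rho_{1, 16^3}\,\rho_{1, 16^2}\,\gamma(n)\bigr), \quad F'(n) = 16^4\max(1, n).$$

\begin{lemm}
\label{L:F}
The maps $F$ and~$F'$ are progressive. For $j \ge 1$, their orbits satisfy $o_{j+1}/o_j \in \{16^3, 16^6\}$ and $o'_j = 16^{4j}$. For $k \ge 1$, their transfer~$T$ satisfies
\begin{equation}
\label{E:T}
T(16^{6k}) = 16^{6k + 2D(k) - 4}.
\end{equation}
\end{lemm}

\begin{proof}
The statements about~$F'$ are clear. For $n < 3$, we have $F(n) = 16^6$. For $n \ge 3$, we have $n/9 < \gamma(n) \le 9n$, and the next two roundings divide by less than~$16^5$ altogether, whence $F(n) > 16n/9$. So $F$ is progressive, with $o_1 = 16^6$.

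Let $n = 16^m$ with $m \ge 1$. Then $\gamma(n)$ lies strictly between $16^{m-1}$ and~$16^{m+1}$. Moreover, $\gamma(n) \ge n$ holds if and only if $n$ lies in some interval $[3^{4i+1}, 3^{4i+3}]$, that is, if and only if $m\log_3 2$ lies in $[1/4, 3/4]$ modulo~$1$. For $k \ge 1$, we obtain the following values:
$$\begin{array}{l|ccc}
\quad n & \rho_{1, 16^2}\,\gamma(n) & \rho_{1, 16^3}\,\rho_{1, 16^2}\,\gamma(n) & F(n)\\
\hline
\rule{0pt}{12pt}16^{6k} \text{ with } \chi_k = -1 & 16^{6k} & 16^{6k} & 16^{6k+6}\\
16^{6k} \text{ with } \chi_k = +1 & 16^{6k-2} & 16^{6k-3} & 16^{6k+3}\\
16^{6k+3} & 16^{6k+2} & 16^{6k} & 16^{6k+6}
\end{array}$$
So the orbit of~$F$ goes from~$16^{6k}$ to~$16^{6k+6}$ in $(3 + \chi_k)/2$ steps. As $D(1)$ is~$1$, we have $16^{6k} = o_j$ for $j = (3k + D(k))/2 - 1$, and \eqref{E:T} follows.
\end{proof}

By Proposition~\ref{P:Real}, there is a tower whose last extension has type $T = T_{F, F'}$, and in which all extensions other than the first and the last have type $n \mapsto cn$ or~$\rho_{c, A}$ for some $c$ and~$A$. Let $M$ and~$G$ be its monoid and its group, and let $t$ be its last stable letter. Below, ``for large~$z$'' refers to the ordering of~$G$. Left-translations are order automorphisms, so $gz$ tends to infinity with~$z$ for each~$g$.

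\begin{prop}
\label{P:NoBound}
No element~$d$ of~$G$ satisfies both $z \le dz$ and $tz \le dz$ for all large~$z$.
\end{prop}

\begin{proof}
For $z \ge 1$, let $\lambda(z)$ be the largest~$n$ with $a^{5n} \le z$. For two functions of~$z$, we write $\asymp$ if their ratio stays between two positive constants for large~$z$. The elements~$g$ satisfying $\lambda(gz) \asymp \lambda(z)$ form a subgroup~$N$ of~$G$.

The group~$G$ is generated by~$x$ and the letters $y, p, t$ of the successive extensions. The letter~$x$, all letters $y$ and~$p$, and~$t_1$ commute with~$a^5$ and lie in~$[1, a]$. So they change~$\lambda$ by at most~$1$, and they belong to~$N$. Let $t'$ be the stable letter of an extension of type~$T'$. For $n = \lambda(z)$, we have $a^{5(n-1)+3} \le z \le a^{5(n+1)+2}$, so \eqref{E:Transfer} gives, for $n \ge 1$,
\begin{equation}
\label{E:Lambda}
T'(n-1) - 1 \le \lambda(t'z) \le T'(n+1).
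\end{equation}
It follows that all the listed generators, except the last letter~$t$, belong to~$N$.

Define $j(z)$ by $o_{j(z)} \le \lambda(z) < o_{j(z)+1}$, where $(o_j)$ is the orbit of~$F$. By Lemma~\ref{L:F}, $g$ lies in~$N$ if and only if $j(gz) - j(z)$ is bounded for large~$z$. By~\eqref{E:Lambda}, we have
$$\lambda(tz) \asymp T(\lambda(z)) \asymp 16^{4j(z)}.$$
So $g \in N$ is equivalent to $\lambda(tgz) \asymp \lambda(tz)$, hence to $tgt\inv \in N$. Thus $t$ normalizes~$N$, and every element of~$G$ has the form~$gt^\kappa$ with $g$ in~$N$ and $\kappa$ in~$\ZZ$. Moreover, by~\eqref{E:T} and Lemma~\ref{L:Osc}, we have
\begin{equation}
\label{E:Osc}
\liminf_{z \to \infty} \frac{\lambda(tz)}{\lambda(z)} = 0 \qquad\text{and}\qquad \limsup_{z \to \infty} \frac{\lambda(tz)}{\lambda(z)} = \infty.
\end{equation}
Substituting $t\inv z$ for~$z$ shows that \eqref{E:Osc} also holds for~$t\inv$.

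Now write $d = gt^\kappa$. For $\kappa = 0$, the second equality in~\eqref{E:Osc} provides arbitrarily large~$z$ with $tz > dz$. For $\kappa > 0$, let $z$ tend to infinity in such a way that $\lambda(tz)/\lambda(z)$ tends to~$0$. Eventually we have $tz < z$, hence $t^\kappa z \le tz$, and therefore
$$\lambda(dz) \le C\lambda(t^\kappa z) \le C\lambda(tz) < \lambda(z)$$
for some constant~$C$. So $dz < z$ holds for arbitrarily large~$z$. For $\kappa < 0$, we argue in the same way with~$t\inv$.
\end{proof}

We recall from \cite[Definition~5.1]{Deh} that a \emph{right-$S'$-ceiling} is a left-infinite word $\cdots s_2s_1$ in~$S'$ such that, for each~$n$, every product of $n$ elements of~$S'$ left-divides $s_n \cdots s_1$. Every shorter product then left-divides $s_n \cdots s_1$ as well.

\begin{proof}[Proof of Theorem~\ref{T:NoDom}]
By Theorem~\ref{T:Ext}, the presentation of the above monoid~$M$ is finite and triangular, and it satisfies~$(*)$. Let $S'$ generate~$M$, and write~$t$ as a product of $k$ elements of~$S'$. If some~$\delta$ right-dominates~$S'$, put $z_n = \delta^n$. If a right-$S'$-ceiling has the form $\cdots \delta\delta\delta v$, with $\delta$ a nonempty word, put $z_n = \delta^nv$. In both cases, the sequence~$(z_n)$ is nondecreasing, every element of~$M$ is below some~$z_n$, and $tz_n \le z_{n+k}$ holds for every~$n$.

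For $z \ge z_0$, choose~$n$ with $z_n \le z < z_{n+1}$. Then $z$ and~$tz$ are at most $z_{n+k+1} = \delta^{k+1}z_n$, hence at most $\delta^{k+1}z$. This contradicts Proposition~\ref{P:NoBound}.
\end{proof}

The other hypothesis allowed in \cite[Theorem~6.5]{Deh}, namely the existence of~$\Delta$ with $s \dive \Delta \dive s\Delta$ for every generator~$s$, fails in~$M$ too. Indeed, such an element right-dominates the generators \cite[Lemmas 5.12 and~5.13]{Deh}.


\section{The case of two generators}
\label{S:Two}

With two generators, the above phenomenon cannot occur, whether or not there is a triangular presentation. Hence, for two-generator triangular presentations, $(*)$, domination, and being of $O$-type are all equivalent. The next result also answers the second part of \cite[Question~10.2]{Deh} positively.

\begin{prop}
\label{P:Two}
Assume that $M$ is a monoid of $O$-type generated by two elements $a, b$ with $1 < b < a$. Then $a$ right- and left-dominates~$\{a, b\}$, and $\cdots aaa$ is the right-ceiling.
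\end{prop}

\begin{proof}
Let $G = M \cup M\inv$ be the associated ordered group, and write $a = bc$. Then $b$ and~$c$ generate~$M$. Every nontrivial element of~$M$ is left-divisible by~$b$, so we have $c = bc'$ with $c'$ in~$M$.

We claim that $cg > g$ holds for every~$g$ in~$G$. Otherwise, we have $cg < g$ for some $g \ne 1$. If $g > 1$ holds, all powers of~$c$ are below~$g$. If $g < 1$ holds, all elements~$c^ng$ with $n$ in~$\ZZ$ are below~$1$. In both cases, some orbit of~$c$ is bounded above, and the initial segment~$X$ of~$G$ that it generates is nonempty, proper, and satisfies $cX = X$. Any two initial segments are comparable for inclusion. If $bX \supseteq X$ holds, we get $g'X \supseteq X$ for every~$g'$ in~$M$, whence $X = bc'X \supseteq bX$, and so $bX = X$. The case $bX \subseteq X$ is symmetric. Thus $X$ is invariant under~$G$, which is absurd.

So all conjugates of~$c$ lie in~$M$. The equalities
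$$a^{n+1} = ba^n \cdot (a^{-n}ca^n) = (a^nb)c(a^nb)\inv \cdot a^nb$$
then give $ba^n \dive a^{n+1}$ and $a^{n+1} \multe a^nb$. By induction, every product of $n$ generators left-divides~$a^n$, which is the statement about the ceiling.
\end{proof}


\section{Limits of the approach}
\label{S:Lim}

Since Theorem~\ref{T:Ext} is an equivalence, recognizing the triangular presentations that define monoids of $O$-type is at least as hard as a purely arithmetic problem.

\begin{prop}
\label{P:Arith}
From a construction of a map~$f$ of~$\EE$, one can compute a finite triangular presentation whose monoid is of $O$-type if and only if $f(n) > n$ holds for every~$n$ in~$\NN$.
\end{prop}

\begin{proof}
The proofs in Section~\ref{S:Sim} are effective, including the bounds on the negative integers. So we can compute a tower and an element~$h$ that simulates~$f$, extended by $A\lfloor n/A \rfloor + A$ for $n < 0$. If $f$ is progressive, $h$ is cofinal by Lemma~\ref{L:Orbit}. If $f(n) \le n$ holds for some $n \ge 0$, we have $ha^{5n+3} \le a^{5n+3}$, so all powers of~$h$ are below~$a^{5n+3}$, and $h$ is not cofinal. By Theorem~\ref{T:Ext}, the extension along~$(h, h)$ is as required.
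\end{proof}

\begin{exam}
\label{X:Mahler}
Fix $c_0 \ge 1$ and put $c_{j+1} = \lceil 3c_j/2 \rceil$. The maps $n \mapsto \lfloor n/k \rfloor$ are the transfers~$T_{\sigma^k, \sigma}$, so $\EE$ contains
$$g(n) = \lceil 3(n + c_0)/2 \rceil - c_0 \quad\text{and}\quad \theta(n) = \max(4\lfloor (n + c_0)/4 \rfloor + 2 - c_0,\, 0).$$
The map~$g$ is progressive, with orbit $c_j - c_0$. For $f = T_{g, \sigma} \circ \theta \circ T_{\sigma, g} \circ \sigma$, the relation $f(j) > j$ is equivalent to $c_{j+1} \not\equiv 3 \pmod 4$. So we obtain a presentation whose monoid is of $O$-type if and only if $c_1, c_2, \dots$ contains no two consecutive odd terms. This condition arises in Mahler's problem on the powers of~$3/2$~\cite{Mah}, and we know of no method for deciding it from~$c_0$.
\end{exam}

In~\cite{Deh}, two positive words $v, v'$ are compared by \emph{reversing} $v\inv v'$. Each step replaces a factor~$s\inv s'$ with an equivalent word, taken from a finite list when the presentation is finite. For a triangular presentation of a monoid of $O$-type, the process ends with a positive word or the inverse of one \cite[Sections 3 and~4]{Deh}. Question~10.11 of that paper asks whether the number of steps is always polynomial.

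\begin{prop}
\label{P:Slow}
For every primitive recursive function~$\varphi$, there exist a finite triangular presentation of a monoid of $O$-type and words of length~$O(n)$ whose reversing requires at least $\varphi(n)$ steps for large~$n$.
\end{prop}

\begin{proof}
The maps defined by $f_0 = \sigma$ and $f_{k+1}(n) = f_k^{n+2}(0) = T_{\sigma, f_k}(n+2)$ belong to~$\EE$, and they bound the successive branches of the Ackermann function from above. So some~$f$ in~$\EE$ satisfies $f(n) \ge n\varphi(n)$. Take a tower in which a positive word~$g$ simulates an extension of~$f$, and extend it once more along~$(a, a)$. The letters $y, p, q, t, r, e$ now refer to this last extension. Put $z = ga^{5n}$, so that $z \ge a^{5f(n)}$ holds. Assume that $z\inv pz$ reverses in $L$ steps to~$v^\varepsilon$, with $v$ positive and $\varepsilon = \pm1$.

Express $q, r, e$ in terms of the other letters as in Lemma~\ref{L:Group}. Let $\partial$ be the Fox derivative with respect to~$p$, with values in~$\ZZ G$: we have $\partial(ww') = \partial w + w\,\partial w'$ and $\partial p = 1$, and $\partial$ vanishes on the other remaining generators. The relator $pap\inv a\inv$ has derivative $1 - a$, and the other relators in Theorem~\ref{T:Ext} have derivative~$0$. So the derivative of every word representing~$1$ lies in $\ZZ G\,(1 - a)$. As there are finitely many types of reversing steps, we obtain
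\begin{equation}
\label{E:Fox}
\partial(z\inv p^\varepsilon z) - \partial v = \xi\,(1 - a),
\end{equation}
where the support of~$\xi$ has at most $CL$ elements, with $C$ independent of~$n$.

We have $\partial(z\inv p^\varepsilon z) = \pm z\inv p^\eta$ with $\eta$ in $\{0, -1\}$. Since $v$ is positive, every element in the support of~$\partial v$ has the form~$v'c$, with $v'$ in~$M$ and $c$ in a fixed finite set. If such an element equals $z\inv p^\eta a^j$, we get
$$a^{5f(n)} \le z \le zv' = a^jp^\eta c\inv \le a^{j+K}$$
for some constant~$K$, whence $j \ge 5f(n) - K$. Now restrict~\eqref{E:Fox} to the coset $z\inv p^\eta\langle a \rangle$. We obtain a Laurent polynomial in~$a$, with at most $CL$ terms, whose product with $1 - a$ is $\pm1$ plus terms of degree at least $5f(n) - K$. Its coefficients in degrees $0, \dots, 5f(n) - K - 1$ must be nonzero. Hence we have $CL \ge 5f(n) - K$.
\end{proof}


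\section{Further questions}
\label{S:Ques}

Condition~$(*)$ is necessary for the monoid to be of $O$-type in the case of two generators and in the case of the extensions of Section~\ref{S:Ext}. The general case, which is the natural substitute for Dehornoy's conjecture, is not settled here.

\begin{ques}
Does every monoid of $O$-type with a finite triangular presentation contain a cofinal element?
\end{ques}

The presentation of Theorem~\ref{T:NoDom} has many generators, and its left and right chains differ.

\begin{ques}
What is the least number of generators of a triangular presentation that defines a monoid of $O$-type with no dominating element? Is there such a presentation in which all relations have the form $s = s'ws'$?
\end{ques}

Finally, Proposition~\ref{P:Arith} is not an undecidability result. A negative answer to the next question would turn it into one, whereas a positive answer would decide the condition of Example~\ref{X:Mahler}.

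\begin{ques}
Can one decide, from a construction of a map of~$\EE$, whether that map is progressive?
\end{ques}


\end{document}
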